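\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Tiles and attractors of maximal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the self-affine attractors in $\R^d$ whose boundary has the least possible Hausdorff dimension, $d-1$. They are exactly the attractors whose indicator has the largest possible H\"older exponent in $L_2$, namely $1/2$, and they all arise from one-dimensional unions of segments by an explicit triangular construction. The dimension, the real expanding matrix and the digits are arbitrary. We also classify the attractors of finite perimeter. It follows that a connected attractor with Lipschitz or semialgebraic boundary is a parallelepiped. The known classifications of convex, polygonal and polyhedral attractors are special cases.
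\end{abstract}

\section{Introduction}

An attractor is a compact set $G\subset\R^d$ of positive measure that can be cut into translates of $M^{-1}G$, where $M$ is an expanding matrix. Integer attractors of measure one, called tiles, generate multivariate Haar bases \cite{GM}. The rate of approximation by such a basis depends on the H\"older exponent of the indicator $\chi_G$ in $L_2$. This exponent is at most $1/2$, and polyhedra attain this value.

With this motivation, Zaitseva \cite{Z} proved that convex attractors in $\R^d$ and polygonal attractors in $\R^2$ are parallelepipeds. She also described the attractors on the line that are finite unions of segments (see also \cite{Long}), and stated two conjectures on nonconvex and disconnected polyhedral attractors. Yang and Zhang \cite{YZ} showed that an attractor with one convex polyhedral corner is affinely equivalent to a finite union of cubes. Protasov and Zaitseva \cite{PZ} then proved both conjectures: an attractor that is a finite union of convex polyhedra is a product of one-dimensional attractors.

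These theorems assume some polyhedral structure or convexity. They do not tell which attractors have the maximal regularity, a question considered by Protasov \cite{P}. The dimension of the boundary of a given self-similar integer tile can be computed \cite{SW}. On the line, for a primitive complete residue system of digits, it is positive unless the tile is a segment \cite[Corollary 3.7]{FM}.

Here we answer the question for all attractors. Theorem \ref{main} says that the exponent of $\chi_G$ is $1/2$ if and only if $\dim_H\partial G=d-1$, and if and only if $G$ is \emph{triangular} in the sense of Definition \ref{deftri}. Theorem \ref{perim} says that $G$ has finite perimeter if and only if it belongs to the smaller class of \emph{staircase} attractors. Both classes contain tiles that are not polyhedral. From Theorem \ref{perim} we deduce the product theorem of \cite{PZ} and extend it to Lipschitz and semialgebraic sets. The proofs do not use the results of \cite{Z,YZ,PZ}.

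The main step is to show that if $\dim_H\partial G=d-1$, then translates of $G$ tile a half-space. This is a self-affine relative of the principle that uniformly non-flat sets have large dimension \cite{BJ,Dav}. A tiling of a half-space forces the parallel sections of $G$ to be tiles of equal measure. These sections form a random attractor in $\R^{d-1}$, and we continue by induction.

Section \ref{defs} contains the definitions. In Section \ref{tri} we construct triangular attractors and estimate their boundaries, and in Section \ref{half} we study tilings of a half-space. The two classifications are proved in Sections \ref{max} and \ref{fin}. Examples and open questions conclude the paper.

\section{Main definitions}\label{defs}

We write $|K|$ for Lebesgue measure, $B_r$ for the ball of radius $r$ about the origin, and $K^r=K+[-r,r]^d$. Sets \emph{do not overlap} if their pairwise intersections are null. A set $K$ \emph{tiles} $E$ if, up to a null set, $E$ is a union of non-overlapping translates of $K$. The letter $C$ denotes various positive constants. Throughout, $M$ is a real $d\times d$ matrix whose eigenvalues have moduli greater than one, and $m=|\det M|$.

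\begin{definition}
A compact set $G$ with $|G|>0$ is an \emph{attractor} with matrix $M$ and digit set $D\subset\R^d$ if $\#D=m$ and $MG=G+D$. Its \emph{regularity} is
$$\alpha_G=\sup\{\alpha:\ \|\chi_G(\cdot+h)-\chi_G\|_2\le C|h|^\alpha\text{ for some $C$ and all }h\}.$$
\end{definition}

The translates in $G+D$ do not overlap, so these are the attractors of \cite{Z} that have positive measure. Every attractor tiles $\R^d$ \cite{LW}. As for any bounded set of positive measure, $\alpha_G\le1/2$ and $\dim_H\partial G\ge d-1$.

We shall let the digits vary from step to step. Let $(D_s)_{s\in S}$ be a finite family of $m$-element sets. Give $\Omega=S^\N$ the uniform product measure, denote the shift by $\sigma$, and put
$$G(\omega)=\Bigl\{\sum_{n\ge1}M^{-n}d_n:\ d_n\in D_{\omega_n}\Bigr\},\qquad\omega\in\Omega.$$
These compact sets depend continuously on $\omega$ in the Hausdorff metric, and their diameters are less than some $\rho\ge1$. Fixing $d_1,\dots,d_n$ gives a \emph{piece of level $n$} of $G(\omega)$, which is a translate of $M^{-n}G(\sigma^n\omega)$. The \emph{$k$th power} of the family consists of the matrix $M^k$ and the sets $M^{k-1}D_{s_1}+\dots+D_{s_k}$. It generates the same sets $G(\omega)$.

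A closed set is \emph{solid} if every neighbourhood of each of its points meets it in positive measure. If a solid set lies in a closed set up to a null set, then it lies in it entirely.

\begin{lemma}\label{compact}
Let compact sets $K_j$ converge to $K$ in the Hausdorff metric, with $|K_j|=|K|>0$. Suppose the translates of $K_j$ by a set $\Lambda_j$ do not overlap. Then a subsequence of $\Lambda_j$ converges locally to a set $\Lambda$ such that the translates of $K$ by $\Lambda$ do not overlap. Along this subsequence, $\chi_{K_j+\Lambda_j}\to\chi_{K+\Lambda}$ in $L_{1,\rm loc}$, and every limit of points of $K_j+\Lambda_j$ lies in $K+\Lambda$.
\end{lemma}

\begin{proof}
We have $|K_j\setminus K|\to0$, so $\chi_{K_j}\to\chi_K$ in $L_1$. Hence there is $\eps>0$ such that $|K_j\cap(K_j+h)|>0$ for $|h|<\eps$ and all large $j$. Thus the sets $\Lambda_j$ are $\eps$-separated and have a locally convergent subsequence. The other assertions follow because a given ball meets a bounded number of the translates.
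\end{proof}

\section{Triangular attractors}\label{tri}

Let $\lambda\ge2$ be an integer and let $A\subset\R$ have $\lambda$ elements. The pair $(\lambda,A)$ is \emph{simple} if the compact set $P$ with $\lambda P=P+A$ is a finite union of nondegenerate segments. The sets $P$ that occur are listed in \cite[Theorem 8]{Z}. The basic example is $A=\{0,\dots,\lambda-1\}$, $P=[0,1]$.

\begin{definition}\label{deftri}
Let $(m_i,A_i)$, $i=1,\dots,d$, be simple pairs with attractors $P_i$ and with $m_1\le\dots\le m_d$. A pair $(M,D)$ is \emph{triangular} if $M$ is lower triangular with diagonal $m_1,\dots,m_d$ and
\begin{equation}\label{form}
D=\bigl\{\bigl(a_1+f_1,\ a_2+f_2(a_1),\ \dots,\ a_d+f_d(a_1,\dots,a_{d-1})\bigr):\ a_i\in A_i\bigr\},
\end{equation}
where the $f_i$ are arbitrary real functions ($f_1$ is a constant). It is a \emph{staircase} pair if, moreover, $M$ is diagonal and each $f_i$ depends only on those $a_j$ for which $m_j<m_i$. An attractor is \emph{triangular} (\emph{staircase}) if some power of its pair $(M,D)$ is triangular (staircase) in some basis of $\R^d$.
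\end{definition}

We shall repeatedly use the following description of sections. Write points as $(t,y)\in\R\times\R^{d-1}$. Suppose that $M(t,y)=(\lambda t,\ tb+M'y)$ and
\begin{equation}\label{fibre}
D_s=\{(a,y):\ a\in A,\ y\in D_{s,a}\},\qquad\#D_{s,a}=m/\lambda,
\end{equation}
where $(\lambda,A)$ is a simple pair with attractor $P$. The matrix $M'$ and the family $(D_{s,a})$ generate sets $G'(\omega,\ba)\subset\R^{d-1}$, $\ba\in A^\N$. Then
\begin{equation}\label{sections}
G(\omega)=\bigcup_{\ba\in A^\N}\{t(\ba)\}\times K(\ba),\qquad t(\ba)=\sum_n\lambda^{-n}a_n,
\end{equation}
where $K(\ba)$ is a translate of $G'(\omega,\ba)$. The map $t(\cdot)$ carries the product measure to the uniform distribution on $P$. All but countably many points of $P$ have exactly one preimage.

\begin{proposition}\label{est}
Let all the pairs $(M,D_s)$ be triangular with the same $A_1,\dots,A_d$, and let $p=|P_1|\cdots|P_d|$. There is $q\ge0$ such that, uniformly in $\omega\in\Omega$ and in bounded $r>0$,
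$$p\le|G(\omega)|\le|G(\omega)^r|\le p+Cr(1+|\log r|)^q.$$
For staircase pairs one can take $q=0$.
\end{proposition}

\begin{proof}
We use induction on $d$. For $d=1$ the set $G(\omega)$ is a translate of $P_1$. Let $d\ge2$. Translating the sets $D_s$, we obtain \eqref{fibre} with $\lambda=m_1$, $P=P_1$. The induction hypothesis applies to the sets $K(\ba)$, with $p'=p/|P|$ and some exponent $q'$. The lower bound follows from Fubini's theorem.

If $\ba$ and $\ba'$ agree in the first $n$ places, then $K(\ba')\subset K(\ba)^{\delta_n}$ with $\delta_n=C(n+1)^d\lambda^{-n}$, since this bounds the diameters of the pieces of level $n$. In the staircase case one can take $\delta_n=C(\lambda+1)^{-n}$. Indeed, replace $\ba'$ by $\ba$ and keep the parameters from $A_2,\dots,A_d$ at every step. The coordinates of $y$ with $m_i=\lambda$ do not change, and the others change by at most $Cm_i^{-n}$.

We may assume $r\le1$. Let $N$ be the least integer with $\lambda^{-N}\le r$. Let $Z_n$ be the set of endpoints of the segments that form the pieces of $P$ of levels at most $n$, so $\#Z_n\le C\lambda^n$. The values of $t$ within distance $r$ of $Z_0$ contribute at most $Cr$ to $|G(\omega)^r|$. Divide the remaining $t\in P$ into sets $X_0,\dots,X_N$ according to the largest $n\le N$ with $\operatorname{dist}(t,Z_n)>r$. Then $|X_n|\le Cr\lambda^n$.

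For $t=t(\ba)\in X_n$, the segment $[t-r,t+r]$ meets only one piece of $P$ of level $n$. So the section of $G(\omega)^r$ at $t$ lies in $K(\ba)^{r+\delta_n}$, and
$$|G(\omega)^r|\le p+Cr+C(N+1)^{q'}\sum_{n=0}^N|X_n|(r+\delta_n).$$
The sum is at most $r|P|+Cr\sum_{n\le N}\lambda^n\delta_n$. This is $O(r(N+1)^{d+1})$ in general and $O(r)$ in the staircase case. Proposition \ref{est} is proved.
\end{proof}

\begin{corollary}\label{suff}
Every triangular pair generates an attractor $G$, and for $r\le1$ we have $|(\partial G)^r|\le Cr(1+|\log r|)^q$. For a staircase pair, $q=0$.
\end{corollary}

\begin{proof}
We have $|G|=p>0$, and $|G^r\setminus G|$ satisfies the stated bound. Include $G$ in a tiling of $\R^d$. Almost every point of $G\cap(\partial G)^r$ belongs to $(G+z)^r\setminus(G+z)$ for one of a bounded number of nearby tiles $G+z$.
\end{proof}

\section{Tilings of a half-space}\label{half}

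This section does not use self-similarity. For $K\subset\R\times\R^{d-1}$ put $K_t=\{y:(t,y)\in K\}$. When $d=1$, the one-point space $\R^0$ has measure one.

\begin{proposition}\label{halfspace}
Let a compact set $K$ of positive measure tile the half-space $\{t>0\}$. Then there are a finite union of segments $P$ and a number $c'>0$ such that $|K_t|=c'\chi_P(t)$ almost everywhere. For almost every $t\in P$, the section $K_t$ tiles $\R^{d-1}$.
\end{proposition}

\begin{proof}
First let $d\ge2$. By Lemma \ref{compact}, the space $X$ of all sets $\Lambda$ for which $K+\Lambda$ is a tiling of the half-space is compact. The abelian group $\R^{d-1}$ acts on $X$ by translations, so $X$ carries an invariant probability measure. The operators $U_zF(\Lambda)=F(\Lambda+(0,z))$ are unitary on $L_2(X)$.

Fix $g\in C_c(\R^{d-1})$ with $\int g=0$. For $r,s>0$ put
$$Z(r)(\Lambda)=\sum_{(a,y)\in\Lambda}e^{-ra}g(y),\qquad T(s)=\int_Ke^{-st}U_z\,dt\,dz.$$
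Then
\begin{equation}\label{laplace}
\bigl(T(s)Z(r)\bigr)(\Lambda)=\sum_{(a,y)\in\Lambda}e^{-ra}\int_Ke^{-st}g(y+z)\,dt\,dz.
\end{equation}
For $r=s$ this equals $\int_{t>0}e^{-st}g(z)\,dt\,dz=0$.

The sets $\Lambda$ are uniformly separated and their first coordinates are bounded below. Hence for $|u|<1$ there are norm convergent expansions $T(1+u)=\sum T_iu^i$ and $Z(1+u)=\sum Z_ju^j$, and
$$T_0Z_n+T_1Z_{n-1}+\dots+T_nZ_0=0\qquad(n\ge0).$$
The operators $T_i$ commute and are normal, so $\ker T_i^2=\ker T_i$. We claim that $T_iZ_j=0$ for all $i,j$; the argument is that of Armendariz \cite{Arm} for reduced rings. Suppose the claim holds for $i+j<n$. Applying $T_0$ to the relation gives $T_0^2Z_n=0$, so its first term vanishes. Applying $T_1$ then gives $T_1^2Z_{n-1}=0$, so the second term vanishes, and so on.

By analyticity, for almost every $\Lambda$ the expression \eqref{laplace} vanishes for all $r,s>0$. Choose one $\Lambda$ for which this holds for a countable family of functions $g$ that is dense among the $L_1$ functions with zero integral. Put $\Lambda_a=\{y:(a,y)\in\Lambda\}$ and $H=\{a:\Lambda_a\ne\emptyset\}$. The uniqueness of the Laplace transform, in $r$ and then in $s$, shows that for every $a\in H$ and almost every $t$ the bounded function $\sum_{y\in\Lambda_a}\chi_{K_t+y}$ is orthogonal to all these $g$. So it is constant almost everywhere.

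The tiles do not overlap, so for almost every $t$ this constant is $0$ or $1$. It is $1$ exactly when $t\in P:=\{t:|K_t|>0\}$. Thus for almost all $t\in P$ the sections $K_t$ tile $\R^{d-1}$ with the same translation set $\Lambda_a$, and therefore have the same measure. Summing over $a$, we get
$$\sum_{a\in H}\chi_P(t-a)=\chi_{(0,\infty)}(t)\quad\text{a.e.}$$
For $d=1$ this identity is the hypothesis, with $P=K$.

The set $H$ is separated and bounded below. Translating $P$, assume that $\min H=0$, and write the counting measure of $H$ as $\delta_0+\beta$. Its convolution inverse $\sum_{n\ge0}(-\beta)^{*n}$ has finitely many atoms in every bounded interval. The function $\chi_P$ is the convolution of this inverse with $\chi_{(0,\infty)}$, so it is a step function. Since $P$ is bounded, it agrees almost everywhere with a finite union of segments. Proposition \ref{halfspace} is proved.
\end{proof}

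\section{The classification of attractors of maximal regularity}\label{max}

\begin{theorem}\label{main}
For an attractor $G\subset\R^d$ the following conditions are equivalent:

a) $\alpha_G=1/2$;

b) the Hausdorff dimension of $\partial G$ is $d-1$;

c) the upper box dimension of $\partial G$ is $d-1$;

d) $G$ is triangular.
\end{theorem}

\begin{corollary}\label{spec}
If $M$ has an eigenvalue no positive power of which is an integer, then every attractor with matrix $M$ has $\alpha_G<1/2$ and $\dim_H\partial G>d-1$.
\end{corollary}

\subsection{Reduction to random attractors}

Corollary \ref{suff} shows that d) implies c). Since $\|\chi_G(\cdot+h)-\chi_G\|_2^2\le|(\partial G)^{|h|}|$, c) implies a).

Let us show that a) implies b). Otherwise Frostman's lemma \cite{Mat} gives $\eps>0$ and a probability measure $\tau$ on $\partial G$ with $\tau(x+B_r)\le Cr^{d-1+2\eps}$. Let $\tau_n$ be the convolution of $\tau$ with the uniform distribution on $M^{-n}B_\rho$. It is absolutely continuous and satisfies the same bound. Let $u_r(x)$ be the mean of $\chi_G$ over $x+B_r$. Then
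$$|u_r(x)-u_{r/2}(x)|\le Cr^{-2d}\int_{x+B_r}\int_{B_{2r}}|\chi_G(y+h)-\chi_G(y)|\,dh\,dy.$$
By a), $\|\chi_G(\cdot+h)-\chi_G\|_1\le C|h|^{1-\eps}$. Hence $\int|u_r-u_{r/2}|\,d\tau_n\le Cr^\eps$. Summing over dyadic scales gives $\int|\chi_G-u_r|\,d\tau_n\le Cr^\eps$ for all $n$.

Now include $G$ in a tiling of $\R^d$. A point $x\in\partial G$ lies in a level $n$ piece of $G$ and in a level $n$ piece of another tile. So $G$ and its complement each occupy at least the fraction $|G|/|B_\rho|$ of $x+M^{-n}B_\rho$. As $u_r$ is uniformly continuous, $\liminf_n\int|\chi_G-u_r|\,d\tau_n\ge|G|/|B_\rho|$. For small $r$ this is a contradiction.

It remains to prove that b) implies d). The induction requires a more general statement.

\begin{definition}
A family $(M,D_s)$ is \emph{thin} if there is $c>0$ such that, for almost every $\omega$, the set $G(\omega)$ has measure $c$, tiles $\R^d$, and satisfies $\dim_H\partial G(\omega)\le d-1$.
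\end{definition}

\begin{proposition}\label{random}
For every thin family there are a power of it and a basis in which all the pairs of this power are triangular, with the same $A_1,\dots,A_d$.
\end{proposition}

The case $\#S=1$ is the implication we need. For the rest of the section fix a thin family. Let $\Omega_0$ be the set of $\omega$ such that the three properties hold for all $\sigma^n\omega$, $n\ge0$. It has full measure. For $\omega\in\Omega_0$ the $m^n$ pieces of level $n$ have measure $cm^{-n}$ and hence do not overlap. It follows that $G(\omega)$ is solid, and that the uniform distribution on it is the law of $\sum M^{-n}d_n$ with independent uniform digits $d_n\in D_{\omega_n}$.

The events used below are Borel. Indeed, the measure and the boundary of a compact set are Borel functions of the set, covers can be taken finite with rational centres, and tiling conditions are closed among sets of measure $c$ by Lemma \ref{compact}.

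Let $\lambda$ be the least modulus of an eigenvalue of $M$, and put $\varkappa=m/\lambda$. Decompose $\R^d=V\oplus W$ into invariant subspaces, where $V$ corresponds to the eigenvalues of modulus $\lambda$ and $W$ to the others. Choose the scalar product so that $V\perp W$. Then $\|M^{-t}\|\le Ct^d\lambda^{-t}$ and $\|M^t|_V\|\le Ct^d\lambda^t$ for $t\ge1$.

\subsection{Counting the boundary pieces}

Fix $R\ge\rho$. A point $x$ of a closed set $\Gamma$ is \emph{porous at level $k$} if
$$\operatorname{dist}(M^kx+w,\ M^k\Gamma)\ge1/R\quad\text{for some }w\in W,\ |w|\le R.$$
The gain from holes in the directions of $W$ is in the spirit of the estimate of Przytycki and Urba\'nski \cite{PU} for graphs of Weierstrass type.

\begin{lemma}\label{porous}
There are $\theta\in(0,1)$ and $\gamma>0$ with the following property. Let $t\in\N$ and let $J$ be a set of integers in $[\theta t,t]$. Let $X\subset\Gamma$ lie in a ball of radius $\lambda^{-t}$ and consist of points that are porous at all levels in $J$. Then
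$$|X+M^{-t}B_\rho|\le\lambda^{-dt}e^{o(t)-\gamma\#J}.$$
Here $\theta$, $\gamma$ and $o(t)$ depend only on $M$ and $R$.
\end{lemma}

\begin{proof}
If $W=\{0\}$, there are no porous points, and the case $J=\emptyset$ is clear. Otherwise choose $\mu>\lambda$ smaller than the moduli of the eigenvalues on $W$, and put $\theta=\log\lambda/\log\mu$. Choose $l$ so that $\|M^{-k}\|\le1/(8R^2)$ for $k\ge l$.

Fix $v\in V$. Consider the points of $X$ whose $V$-component lies in $v+M^{-t}B_\rho$, and let $Y$ be the set of their $W$-components. Put $Y_k=Y+M^{-k}(B_{2R}\cap W)$. The section of $X+M^{-t}B_\rho$ over $v$ lies in $Y_t$. For $k\ge\theta t$ the set $Y_k$ has diameter at most $C\lambda^{-t}$.

Let $k\in J$, $k\le t-l$. After applying $M^k$, the $V$-components of the points considered differ by at most $1/(4R)$. So within distance $R$ of each point of $M^kY$ there is a point of $W$ at distance at least $1/(2R)$ from $M^kY$. Call the open ball in $W$ of radius $1/(4R)$ about such a point a hole. The holes lie in $M^kY_k$ and miss $M^kY_{k'}$ for $k'\ge k+l$.

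Take a maximal $4R$-separated subset of $M^kY$. The holes of its points are disjoint, and the balls of radius $6R$ about its points cover $M^kY_k$. Since $Y_{k'}\subset Y_k$, we get
$$|Y_{k'}|\le(1-\delta)|Y_k|,\qquad\delta=(24R^2)^{-\dim W},$$
for Lebesgue measure in $W$. This inequality can be applied successively at least $\#J/l-1$ times, ending with $k'=t$. Hence $|Y_t|\le C\lambda^{-t\dim W}(1-\delta)^{\#J/l}$. Finally, $Y$ is empty unless $v$ lies in a ball of radius $Ct^d\lambda^{-t}$. Integration over $v$ proves the lemma.
\end{proof}

Fix also a Borel set $\Omega_1\subset\Omega_0$ of probability $p>0$. Given $\omega$, call a level $k$ \emph{flat} for $x\in\partial G(\omega)$ if $\sigma^k\omega\in\Omega_1$ and $x$ is not porous at level $k$ in $\Gamma=\partial G(\omega)$. Let $b_n$ be the number of pieces of level $n$ that meet $\partial G(\omega)$. Let $b_n^*$ be the number of those that contain a boundary point for which $n$ is flat.

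\begin{lemma}\label{count}
For almost every $\omega$ we have $b_n\le\varkappa^ne^{o(n)}$. Moreover, there are $0<q<\varkappa$ and $C$ such that
\begin{equation}\label{renewal}
b_n\le Cq^n+C\sum_{k<n}b_k^*\,q^{n-k}
\end{equation}
for all $n$ in a set of lower density at least $1/2$.
\end{lemma}

\begin{proof}
We iterate finite covers of the boundary, as is done for sub-self-similar sets in \cite{Fal}. Take $\eps>0$ with $8\eps\le\gamma(1-\theta)p$ and $e^{2\eps}\le\lambda$. Put $q_\pm=\varkappa e^{\pm2\eps}\le m$, and choose $\eta>0$ with $(m/q_-)^{2\eta}\le e^\eps$. Let $J(\omega,t)=\{k\in[\theta t,t]:\sigma^k\omega\in\Omega_1\}$. Choose $t_0\ge1$ so that the factor $e^{o(t)}$ in Lemma \ref{porous} is at most $ce^{\eps t}$ for $t\ge t_0$.

Call $\omega\in\Omega_0$ \emph{good} if $\partial G(\omega)$ has a finite cover by open balls $U_j$ of radii $\lambda^{-t_j}$, with integers $t_j\in[t_0,L]$, such that
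\begin{equation}\label{cover}
\sum_j\lambda^{-(d-1)t_j}e^{-\eps t_j}\le1,\qquad\#J(\omega,t_j)\ge\tfrac12(1-\theta)p\,t_j.
\end{equation}
By the bound on the dimension and the ergodic theorem, the probability of being good tends to $1$ as $L\to\infty$. Fix $L$ for which it is at least $1-\eta$, and fix a cover for each good sequence.

Let $\omega\in\Omega_0$, and let $Q$ be a piece of $G(\omega)$ of level $i$. We assign weighted \emph{successors} to $Q$ by one of two rules, $+$ and $-$. If $\sigma^i\omega$ is not good, they are the $m$ subpieces of level $i+1$, each of weight $1/m$. If it is good, identify $Q$ with $G(\sigma^i\omega)$ by the affine map with linear part $M^i$, and let $\Gamma$ be the image of $\partial G(\omega)$. For each $j$ take the following pieces of $G(\sigma^i\omega)$ of level $t_j$.

\emph{Rule $+$.} Take those that meet $U_j$, with weight $q_+^{-t_j}$. By Lemma \ref{porous} with $J=\emptyset$, their number is at most $(m/\lambda^d)^{t_j}e^{\eps t_j}$.

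\emph{Rule $-$.} Take those that contain a point of $\Gamma\cap U_j$ porous at all levels in $J(\sigma^i\omega,t_j)$, with weight $q_-^{-t_j}$. By Lemma \ref{porous}, their number is at most $(m/\lambda^d)^{t_j}e^{-3\eps t_j}$.

By \eqref{cover}, under either rule the weights of the successors sum to at most $1$.

Start from a piece of level $k<n$ and form all chains of successors, stopping as soon as the level is at least $n-L$. The products of the weights along these chains sum to at most $1$. Let $\beta(k,n)$ be the number of $i\in[k,n)$ for which $\sigma^i\omega$ is not good. Each product is at least $C^{-1}q_\pm^{k-n}(q_\pm/m)^{\beta(k,n)}$. So the last members of the chains have altogether at most
\begin{equation}\label{chains}
Cq_\pm^{\,n-k}(m/q_\pm)^{\beta(k,n)}
\end{equation}
subpieces of level $n$.

Consider a piece of level $n$ containing a point $x\in\partial G(\omega)$. The point $x$ lies on the boundary of every ancestor of this piece. Hence under rule $+$ some chain starting at level $0$ consists of its ancestors. For almost every $\omega$ we have $\beta(0,n)\le\eta n+o(n)$, so \eqref{chains} gives $b_n\le C\varkappa^ne^{3\eps n}$. Letting $\eps\to0$ along a sequence proves the first assertion.

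For the second, keep $\eps$ fixed. Let $k$ be the last flat level for $x$ below $n$, or $k=0$ if there is none. Then $x$ is porous at every level $i\in(k,n)$ with $\sigma^i\omega\in\Omega_1$. So under rule $-$ some chain starting at level $k$ consists of ancestors of our piece. Thus \eqref{chains} gives \eqref{renewal} with $q=\varkappa e^{-\eps}$, provided that $\beta(k,n)\le2\eta(n-k)$ for all $k<n$.

The numbers $n\le N$ that violate this condition can be covered, greedily from the right, by disjoint intervals $(k,n]$ with $n-k<\beta(k,n)/(2\eta)$. So there are at most $\beta(0,N)/(2\eta)\le N/2+o(N)$ of them. Lemma \ref{count} is proved.
\end{proof}

\subsection{Finding a half-space}

Let $\cN(\omega)$ be the set of unit vectors $\xi\in V$ such that $G(\omega)$ tiles the half-space $\{\xi\cdot x>0\}$.

\begin{lemma}\label{exists}
For almost every $\omega$ the set $\cN(\omega)$ is nonempty.
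\end{lemma}

\begin{proof}
Suppose not. Then there is a compact set $\Omega_1\subset\Omega_0$ of positive probability on which $\cN(\omega)=\emptyset$.

Let $\varphi_n$ be the centred Gaussian density with covariance $\sum_{k\ge n}M^{-k}(M^{-k})^T$. For $n\ge1$ we have $\varphi_0=\psi_n*\varphi_n$, where $\psi_n$ is Gaussian and $\psi_n\to\varphi_0$. Denote by $\nabla_V$ the gradient along $V$. For a measurable set $E$ and an integer $R$ put
$$e_{R,E}=\psi_R*|\nabla_V(\chi_E*\varphi_R)|-|\nabla_V(\chi_E*\varphi_0)|\ \ge0.$$
This function measures the cancellation in the gradient between two scales. We show that flat levels force cancellation, and then that there is too little of it.

\smallskip
\emph{Step 1.} There is an integer $R\ge\rho$ with the following property. Let $\omega\in\Omega_1$, and let $E$ be a union of some of the tiles in a tiling of $\R^d$ by $G(\omega)$. If $\operatorname{dist}(w,\partial E)<1/R$ for all $w\in W$ with $|w|\le R$, then $\int_{B_1}e_{R,E}\ge1/R$.

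Otherwise take counterexamples $\omega_R,E_R$ with $R\to\infty$, and points $x_R\in B_1$ with $e_{R,E_R}(x_R)\to0$. Let $E'_R$ be the union of the remaining tiles, so that $\partial E_R\subset E_R\cap E_R'$. By Lemma \ref{compact} we may assume that $\omega_R\to\omega\in\Omega_1$, that $x_R\to x$, and that $E_R,E_R'$ converge to sets $E,E'$. These are the unions of two complementary parts of a tiling by $G(\omega)$, and $W\subset E\cap E'$.

We have $\chi_{E_R}*\varphi_R\to\chi_E$ as distributions. By the lower semicontinuity of total variation, $\nu=\nabla_V\chi_E$ is a measure, and
$$\int\varphi_0(x-y)\,d|\nu|(y)\le|\nabla_V(\chi_E*\varphi_0)(x)|=\Bigl|\int\varphi_0(x-y)\,d\nu(y)\Bigr|.$$
Since $\varphi_0>0$, this forces $\nu=\xi|\nu|$ for a constant unit vector $\xi\in V$. Hence $\partial_v\chi_E\ge0$ for all $v\in V$ with $\xi\cdot v\ge0$. For such $v$ we have $E+v\subset E$ and $E'-v\subset E'$ up to null sets. These inclusions are exact, because $E$ and $E'$ are closed and solid. Both sets contain $W$, so $E\supset\{\xi\cdot y\ge0\}$ and $E'\supset\{\xi\cdot y\le0\}$. Thus $\xi\in\cN(\omega)$, a contradiction.

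\smallskip
\emph{Step 2.} Fix this $R$, and fix $\omega\in\Omega_0$ for which Lemma \ref{count} holds with these $R$ and $\Omega_1$. Put $K=G(\omega)$, $E_n=M^nK$, and
$$N_n(v)=\|\partial_v(\chi_K*\varphi_n)\|_1\quad(v\in V),\qquad I_n=\int|\nabla_V(\chi_{E_n}*\varphi_0)|.$$
The $N_n$ are norms on $V$. They increase with $n$, since $\varphi_n$ is the convolution of $\varphi_{n+1}$ with a probability density.

Normalize the invariant measure $dv$ on the unit sphere of $V$ by $\int|z\cdot v|\,dv=|z|$ for $z\in V$. For every norm $N$ on $V$, the integral $\int N\,dv$ is comparable to $\max_{|v|=1}N(v)$, with constants depending only on $d$. From $(\chi_{E_k}*\varphi_j)(x)=(\chi_K*\varphi_{k+j})(M^{-k}x)$ we obtain
\begin{equation}\label{scale}
\int|\nabla_V(\chi_{E_k}*\varphi_j)|=m^k\int N_{k+j}(M^{-k}v)\,dv.
\end{equation}
Next,
\begin{equation}\label{twosided}
C^{-1}\varkappa^n\le I_n\le Cb_n.
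\end{equation}
The first inequality follows from \eqref{scale}, $N_n\ge N_0$ and $\|M^{-n}|_V\|\ge\lambda^{-n}$. For the second, note that $|\nabla(\chi_{E_n}*\varphi_0)(x)|\le Ce^{-\operatorname{dist}(x,\partial E_n)}$, and that $\partial E_n$ is covered by $b_n$ sets of diameter at most $\rho$.

Include $K$ in a tiling, apply $M^k$ and subdivide. This shows that $E_k$ is a union of tiles in a tiling by $G(\sigma^k\omega)$. If $k$ is flat for $x\in\partial K$, then Step 1 applies to $E_k-M^kx$. Choose one such point in each of the $b_k^*$ pieces. The balls $M^kx+B_1$ have bounded overlap, so
\begin{equation}\label{defect}
b_k^*\le C\int e_{R,E_k}=Cm^k\int(N_{k+R}-N_k)(M^{-k}v)\,dv.
\end{equation}

\emph{Step 3.} Fix $\eps>0$ and an integer $T\ge R$. We claim that
\begin{equation}\label{stable}
N_{n+R}\le(1+\eps)N_{n-T}
\end{equation}
for all $n$ in a set of density one. By \eqref{twosided} and Lemma \ref{count},
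$$N_n(v)\le m^{-n}|M^nv|\,I_n\le e^{o(n)}|v|.$$
So the unit balls of $N_n$ decrease, and the logarithms of their volumes are $o(n)$. It suffices to show that each failure of \eqref{stable} reduces the volume by a fixed factor between $n-T$ and $n+R$.

Let $U\supset U'$ be these two unit balls. If \eqref{stable} fails, there are a linear functional $\ell$ and $z\in U$ with $\ell(z)=\max_U\ell=1$ and $\max_{U'}\ell<1/(1+\eps)$. For $\delta=\eps/(2+2\eps)$, the set $(1-\delta)z+\delta U$ lies in $U\setminus U'$. Hence $|U'|\le(1-\delta^d)|U|$, and the claim follows.

\smallskip
\emph{Step 4.} There are arbitrarily large $n$ satisfying both \eqref{renewal} and \eqref{stable}. Write $k=n-t$, $t\ge1$. Then $N_{k+R}-N_k\le\eps N_n$ for $t\le T$, and $N_{k+R}-N_k\le N_n$ for $t>T$. Also,
$$m^k\int N_n(M^{-n}M^tv)\,dv\le Cm^{-t}\|M^t|_V\|\,I_n\le Ct^d\varkappa^{-t}I_n.$$
Combining this with \eqref{renewal}, \eqref{twosided} and \eqref{defect}, we get
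$$I_n\le CI_n\Bigl((q/\varkappa)^n+\eps\sum_{t\ge1}t^d(q/\varkappa)^t+\sum_{t>T}t^d(q/\varkappa)^t\Bigr).$$
Here $C$ and $q<\varkappa$ do not depend on $\eps$, $T$ or $n$. For small $\eps$, large $T$ and then large $n$ this is impossible. Lemma \ref{exists} is proved.
\end{proof}

\begin{lemma}\label{normal}
There are a unit vector $\xi$ and $k\ge1$ such that $(M^T)^k\xi=\lambda^k\xi$ and $\xi\in\cN(\omega)$ for almost every $\omega$.
\end{lemma}

\begin{proof}
The numbers $\#\cN(\omega)$, $\omega\in\Omega_0$, are bounded. This is trivial for $d=1$. Let $d\ge2$ and $\xi\in\cN(\omega)$. By Proposition \ref{halfspace} and solidity, $G(\omega)$ has sections of measure at least $c/\rho$ arbitrarily close to its supporting hyperplane with inner normal $\xi$. The measure of the sections of a compact set is upper semicontinuous. So the convex hull of $G(\omega)$ has a facet of area at least $c/\rho$ with inner normal $\xi$. The surface area of this hull is at most that of $B_\rho$, which gives the bound.

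Put $\Psi\xi=(M^T)^{-1}\xi/|(M^T)^{-1}\xi|$. This is a bijection of the unit sphere of $V=W^\perp$. Since $G(\sigma\omega)$ tiles $MG(\omega)$, we have $\Psi\cN(\omega)\subset\cN(\sigma\omega)$. The cardinalities of these sets have the same expectation, so the sets coincide almost surely. Hence $\cN(\omega)=\Psi^{-n}\cN(\sigma^n\omega)$ for all $n$. By Kolmogorov's zero--one law, $\cN(\omega)$ is almost surely a fixed finite set. It is nonempty by Lemma \ref{exists} and is permuted by $\Psi$. So it contains an eigenvector of some $(M^T)^k$ with a positive eigenvalue. This vector lies in $V$, and therefore the eigenvalue is $\lambda^k$.
\end{proof}

\subsection{The induction on the dimension}

\begin{proof}[Proof of Proposition \ref{random}]
Passing to a power, assume that $k=1$ in Lemma \ref{normal}. Take $t=\xi\cdot x$ as the first coordinate. Then $M(t,y)=(\lambda t,\ tb+M'y)$. Translations of the sets $D_s$ preserve both the hypothesis and the form \eqref{form}. So we may assume that the least first coordinate in each $D_s$ is $0$.

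Let $u_s$ be the distribution of the first coordinate of a uniform element of $D_s$. Let $\nu_\omega$ be the law of $\sum\lambda^{-n}t_n$, where the $t_n$ are independent with distributions $u_{\omega_n}$. This is the projection of the uniform distribution on $G(\omega)$. By Proposition \ref{halfspace}, it is almost surely uniform on a finite union of segments $P(\omega)$, and $\min P(\omega)=0$.

We first show that all the $u_s$ coincide. Choose $\ell>0$ so that $P(\omega)\supset[0,\ell]$ with probability greater than $1-1/\#S$. Choose $n$ so that the images $\tilde u_s$ of the $u_s$ under $t\mapsto\lambda^{-n}t$ are supported in $[0,\ell)$. By the choice of $\ell$, there are sequences $\omega^s$, $s\in S$, that differ only in the $n$th letter $\omega^s_n=s$ and all satisfy $P(\omega^s)\supset[0,\ell]$. Then $\nu_{\omega^s}=\tau*\tilde u_s$ for one probability measure $\tau$ with $\min\operatorname{supp}\tau=0$. Hence
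$$\tau*\bigl(|P(\omega^s)|\,\tilde u_s-|P(\omega^{s'})|\,\tilde u_{s'}\bigr)=0\quad\text{on }(-\infty,\ell).$$
If the measure in parentheses had a leftmost nonzero atom $a$, the convolution would give nonzero mass to $[a,a+\eps)$ for small $\eps$. So that measure is zero, and $u_s=u_{s'}$.

Thus $u_s=u$ and $P(\omega)=P$. Let $A$ be the support of $u$. The self-similarity of $\nu_\omega$ gives
$$\chi_{\lambda P}=\sum_{a\in A}\lambda u(a)\,\chi_{P+a}\quad\text{a.e.}$$
Evaluate this just to the right of each $a\in A$, in increasing order. We find successively that each $\lambda u(a)$ is an integer. It is positive and at most $1$, so $u(a)=1/\lambda$. Therefore $\lambda=\#A$ is an integer, the pair $(\lambda,A)$ is simple, and \eqref{fibre} holds. For $d=1$ the proof is complete.

Let $d\ge2$. By Proposition \ref{halfspace}, for almost all $\omega$ and $t\in P$ the section $G(\omega)_t$ has measure $c/|P|$ and tiles $\R^{d-1}$. Its boundary lies in $(\partial G(\omega))_t$. If a set has zero $s$-dimensional Hausdorff measure, $s\ge1$, then almost all of its parallel sections have zero $(s-1)$-dimensional measure \cite[Theorem 7.7]{Mat}. So this boundary has dimension at most $d-2$ for almost every $t$. By \eqref{sections}, the family $(M',D_{s,a})$ is thin.

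By induction, the $k$th power of this family is triangular in a suitable basis of $\R^{d-1}$, for some $k$. Consider the $k$th power of the original family. The first coordinates of each digit set form the set $A_1=\lambda^{k-1}A+\dots+A$, and $(\lambda^k,A_1)$ is a simple pair. The digits over a given element of $A_1$ form a translate of a set from the $k$th power of $(M',D_{s,a})$. This gives the form \eqref{form}. Finally, $m_1=\lambda^k\le m_2$ by the choice of $\lambda$.

Proposition \ref{random} and Theorem \ref{main} are proved.
\end{proof}

\section{The classification of attractors of finite perimeter}\label{fin}

A bounded set has finite perimeter if its indicator has bounded variation. Equivalently, $\|\chi_G(\cdot+h)-\chi_G\|_2\le C|h|^{1/2}$, that is, the exponent $1/2$ is attained. See \cite{AFP} for the standard facts on functions of bounded variation used below.

\begin{theorem}\label{perim}
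For an attractor $G\subset\R^d$ the following conditions are equivalent:

a) $G$ has finite perimeter;

b) $\partial G$ has finite $(d-1)$-dimensional Hausdorff measure;

c) $G$ is a staircase attractor.
\end{theorem}

\begin{proof}
By Corollary \ref{suff}, c) implies b). That b) implies a) holds for every compact set. Assume a). By Theorem \ref{main} we may suppose that $(M,D)$ is triangular. A lower triangular change of coordinates with unit diagonal preserves this property. By such a change we make $M$ block diagonal, with one block for each distinct value of $m_i$.

For almost every $x\in Q=P_1\times\dots\times P_d$, let $a_i(x)\in A_i$ be the first digit of $x_i$, and put $(Tx)_i=m_ix_i-a_i(x)$. The map $T$ acts on any group of coordinates as a Bernoulli shift. Let $d(x)\in D$ be the digit \eqref{form} with parameters $a_i(x)$, and put $\Phi(x)=\sum_{n\ge1}M^{-n}d(T^{n-1}x)$. Then
\begin{equation}\label{Phi}
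M\Phi(x)=d(x)+\Phi(Tx),\qquad\Phi_i(x)=x_i+F_i(x_1,\dots,x_{i-1}),
\end{equation}
with bounded Borel functions $F_i$. Up to null sets, $\Phi$ is a measure preserving bijection of $Q$ onto $G$.

We arrange, by induction on $i$, that the $i$th row of $M$ is diagonal and that $F_i$ depends only on the $x_j$ with $m_j<m_i$. Suppose this is done for the indices below $i$. Put $\lambda=m_i$ and write $(x_1,\dots,x_{i-1})=(w,z)$. Here $w$ consists of the coordinates with $m_j<\lambda$, and $z\in Q'\subset\R^k$ of those with $m_j=\lambda$. If $k=0$, there is nothing to prove.

The function $\int y_i\chi_G(y)\,dy_i\cdots dy_d$ has bounded variation on $\R^{i-1}$. At the point $(\Phi_1,\dots,\Phi_{i-1})(w,z)$ it equals $C_1F_i(w,z)+C_2$, with $C_1>0$. By the induction hypothesis, the last $k$ coordinates of this point differ from $z$ by a function of $w$. So for almost every $w$ the gradient of $F_i(w,\cdot)$ is a finite vector measure $\nu_w$ on $\operatorname{int}Q'$.

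Let $S_az=(z+a)/\lambda$ be the $\lambda^k$ maps of $Q'$ onto its pieces of level one. Let $b\in\R^k$ be the off-diagonal part of the $i$th row of $M$. By \eqref{Phi},
\begin{equation}\label{cohom}
\lambda F_i(w,z)=-b\cdot z+F_i(Tw,\lambda z-a)+\operatorname{const}(w,a),\qquad z\in S_aQ'.
\end{equation}
Hence, on the union $O$ of the interiors of the pieces,
\begin{equation}\label{measure}
\nu_w=-\lambda^{-1}b\,dz+\lambda^{-k}\sum_a(S_a)_*\nu_{Tw}.
\end{equation}
Let $s(w)$ be the total variation of the singular part of $\nu_w$. Then
$$s(w)=s(Tw)+|\nu_w|(\operatorname{int}Q'\setminus O).$$
The finite functions $s$ and $s\circ T$ have the same distribution, so the last term vanishes almost surely. Thus \eqref{measure} holds on all of $\operatorname{int}Q'$.

The vector $g(w)=\nu_w(\operatorname{int}Q')/|Q'|$ now satisfies $g(w)=g(Tw)-b/\lambda$. Comparing distributions gives $b=0$, and by ergodicity $g$ is constant. Iterating \eqref{measure}, we see that $\nu_w$ is carried by the interiors of the pieces of level $n$, and that it gives each of them the same mass as $g\,dz$. The diameters of the pieces tend to zero, so $\nu_w=g\,dz$.

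Subtract from the $i$th coordinate the combination of the $k$ preceding coordinates with coefficients $g$. This preserves the block form of $M$ and its first $i$ rows, and makes $F_i(w,\cdot)$ locally constant on $\operatorname{int}Q'$. For some $n$, a piece of level $n$ lies inside one component of $\operatorname{int}Q'$. The $n$th iterate of \eqref{cohom} on this piece shows that $F_i(T^nw,\cdot)$ is constant on $Q'$. So $F_i$ depends only on $w$, and the induction step is complete.

Now \eqref{Phi} gives $f_i(a_1(x),\dots,a_{i-1}(x))=m_iF_i(w)-F_i(Tw)$ almost everywhere. Hence $f_i$ depends only on the $a_j$ with $m_j<m_i$. Theorem \ref{perim} is proved.
\end{proof}

We next give conditions under which the steps of a staircase disappear.

\begin{theorem}\label{product}
Let an attractor $G$ of finite perimeter satisfy one of the following conditions:

1) all the eigenvalues of $M$ have the same modulus;

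2) in each family of parallel hyperplanes, only finitely many meet $\partial G$ in a set of positive $(d-1)$-dimensional measure;

3) each point of $G$ has a neighbourhood $U$ and a vector $v$ such that $(G\cap U)+sv\subset\operatorname{int}G$ for $0<s\le1$.

Then in a suitable basis $G$ is a product of $d$ one-dimensional attractors, each a finite union of segments.
\end{theorem}

\begin{proof}
By Theorem \ref{perim} we may assume that $(M,D)$ is a staircase pair. In case 1) all the $f_i$ are constant, and the assertion follows. In the other cases we use induction on $d$, the case $d=1$ being clear.

Assume $f_1=0$ and use the notation \eqref{sections}. By Proposition \ref{est} and its proof, the sets $K(\ba)$ are solid and have equal measures. Moreover,
\begin{equation}\label{close}
|K(\ba)\,\triangle\,K(\ba')|\le C(\lambda+1)^{-n}
\end{equation}
whenever $\ba$ and $\ba'$ agree in the first $n$ places. Fix $a\in A$. Let $g_n(t,\cdot)$ be the indicator of $K(a_1\dots a_naa\dots)$ when $t$ lies in the piece of $P$ with digits $a_1,\dots,a_n$, and zero for $t\notin P$. These are step functions of $t$ converging to $\chi_G$ in $L_1$. The total variation of $\partial_t(g_{n+1}-g_n)$ is at most $C(\lambda/(\lambda+1))^n$. Therefore
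$$\partial_t\chi_G=\sum_l\delta_{t_l}\otimes J_l,\qquad\sum_l\|J_l\|_1<\infty,$$
with distinct points $t_l$. This measure is supported on $\partial G$.

Put $t_*=\min P$. We claim that $\partial_t\chi_G=0$ in some slab $t_*<t<t_*+\delta$ with $[t_*,t_*+\delta]\subset P$. In case 2) this holds because only finitely many $J_l$ are nonzero. In case 3), take a point of $G$ with $t=t_*$. Its vector $v$ has a positive first coordinate, and $\partial_v\chi_G\ge0$ near this point. The derivatives of $\chi_G$ in $y$ give no mass to the hyperplanes $t=t_l$, since their variations are integrals over $t$ of the variations of the sections. Restricting $\partial_v\chi_G$ to these hyperplanes, we get $\partial_t\chi_G\ge0$ near the point. By compactness this holds in a slab. The sections in the slab have equal measures, so $\partial_t\chi_G=0$ there.

Choose a word $u$ of length $n$ whose piece of $P$ lies in $(t_*,t_*+\delta)$. Then $K(u\ba)$ is the same set for almost all $\ba$. Also, $M'^nK(u\ba)=K(\ba)+D'$ without overlaps, where the finite set $D'$ depends only on $u$. Taking Fourier transforms, we find that $\chi_{K(\ba)}$ is the same element of $L_1$ for almost all $\ba$. By \eqref{close} and solidity, all the sets $K(\ba)$ equal $G'=K(aa\dots)$. Thus $G=P\times G'$. The set $G'$ is a staircase attractor in $\R^{d-1}$, and it inherits condition 2) or 3). Theorem \ref{product} is proved.
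\end{proof}

\begin{corollary}\label{lip}
Let an attractor be semialgebraic or be the closure of an open set with Lipschitz boundary. Then in a suitable basis it is a product of finite unions of segments. If it is connected, it is a parallelepiped.
\end{corollary}

\begin{proof}
In both cases the perimeter is finite. The boundary of a semialgebraic set lies in an algebraic hypersurface, which gives condition 2). A set that is locally the subgraph of a Lipschitz function satisfies condition 3).
\end{proof}

Convex bodies have Lipschitz boundaries, and polyhedral sets are semialgebraic. So Corollary \ref{lip} contains Theorems 3 and 4 of \cite{Z} and the product theorem of \cite{PZ}.

\section{Examples in the plane}

Let $M=\operatorname{diag}(m_1,m_2)$ and $D=\{(a,\ b+f(a)):0\le a<m_1,\ 0\le b<m_2\}$, where $a$, $b$ and $f(a)$ are integers. This is the familiar construction with shifted columns; for tiles of this kind see \cite{Ken,LW,DLN}. The set $D$ is a complete residue system for $\Z^2/M\Z^2$. Up to a null set the attractor is
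$$\{0\le x\le1,\ F(x)\le y\le F(x)+1\},\qquad F\Bigl(\sum_na_nm_1^{-n}\Bigr)=\sum_nf(a_n)m_2^{-n}.$$
It has measure one, so it is a tile and generates a Haar basis.

\begin{example}
Let $m_1=2$, $m_2=3$, $f(0)=0$, $f(1)=1$. This is a staircase pair, so the boundary of the tile has finite length. The function $F$ jumps at every dyadic rational in $(0,1)$, so the tile is not polygonal. Thus finite perimeter alone is not enough in Theorem \ref{product}.
\end{example}

\begin{example}
Let $m_1=m_2=3$, $f(0)=f(1)=0$, $f(2)=1$. This pair is triangular, so $\alpha_G=1/2$. The function $F$ jumps by $-1/6$ at $x=1/3$, and by self-similarity its jumps are dense. So the tile is not a finite union of parallelograms. By Theorem \ref{product} its perimeter is infinite. Thus the classes in Theorems \ref{main} and \ref{perim} are different.
\end{example}

\begin{example}
The matrix $\left(\begin{smallmatrix}1&-2\\1&0\end{smallmatrix}\right)$ has eigenvalues $(1\pm i\sqrt7)/2$. Their ratio is not an algebraic integer, so no positive power of either is real. By Corollary \ref{spec}, no choice of digits for this matrix, or for any of its powers, gives an attractor of regularity $1/2$.
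\end{example}

\section{Open questions and possible generalizations}

We have obtained three classes of attractors, strictly increasing for $d\ge2$: the polyhedral ones (products), those of finite perimeter (staircases), and those of maximal regularity (triangular attractors). The proof of Lemma \ref{exists} uses compactness and gives no explicit bound for the remaining attractors.

\begin{question}
For a fixed matrix $M$, is there $\delta(M)>0$ such that every attractor with this matrix is either triangular or satisfies $\dim_H\partial G\ge d-1+\delta(M)$?
\end{question}

No gap independent of $M$ exists, even on the line \cite[Example 5]{FM}.

It is also essential that the pieces are translates of one another. If rotations are allowed, triangles appear, and their sections do not have equal measures. We do not know a classification of the self-similar tiles of finite perimeter in that setting.

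\end{document}
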